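\documentclass[a4paper,12pt,hidelinks]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\del}{\partial}
\newcommand{\W}[1]{W_{\geq #1}}
\newcommand{\oo}[3]{\Omega^{(#1)}_{#2,#3}}
\DeclareMathOperator{\Ua}{U}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\GKdim}{GKdim}

\title{The Kernel of an Orbit Homomorphism\\ by Polynomial Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
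\noindent
The orbit homomorphisms $\Psi_n$ map the enveloping algebra of the Witt algebra $\W{-1}$ to a family of Noetherian algebras $T_n$. Pham and Timmins showed that $\ker\Psi_n$ is generated by one differentiator as a two-sided ideal, although no finite set generates it as a one-sided ideal. We give a short, self-contained proof, in which Taylor's formula, Lagrange interpolation and a comparison of initial terms take the place of representation theory. The same calculations recover their theorems on the image of $\Psi_n$.
\end{abstract}

\section{Introduction}

Let $\kk$ be a field of characteristic zero and let $\del=\frac{d}{dt}$. The polynomial vector fields on the line form the one-sided \emph{Witt algebra} $\W{-1}=\kk[t]\del$. Its basis $e_i=t^{i+1}\del$, for $i\geq-1$, satisfies $[e_i,e_j]=(j-i)e_{i+j}$. We write $U$ for its universal enveloping algebra.

For $n\geq0$, let $\W{n}$ be the span of the $e_i$ with $i\geq n$, and let $v_0,\dots,v_{n-1}$ be the classes of $e_0,\dots,e_{n-1}$ in $\g_n=\W{0}/\W{n}$. Put $T_n=A_1\otimes\Ua(\g_n)$, where $A_1=\kk[t,\del]$ is the Weyl algebra. To extend the orbit method to the Witt algebra, Pham \cite{Pha25} introduced the \emph{orbit homomorphisms}
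\[
\Psi_n:U\to T_n,\qquad f\del\mapsto f\del+\sum_{j=0}^{n-1}\frac{f^{(j+1)}}{(j+1)!}\,v_j.
\]
Their kernels are described by the \emph{differentiators} of \cite{LLZ15,BF16},
\[
\oo{m}{k}{s}=\sum_{i=0}^m(-1)^i\binom{m}{i}e_{k-i}e_{s+i}\qquad(m\geq0,\ k\geq m-1,\ s\geq-1).
\]
The purpose of this article is to give an elementary proof of the following theorem of Pham and Timmins, and of its corollary.

\begin{theorem}[{\cite[Theorem 1.4]{PT25}}]\label{main kernel}
For every $n\geq1$, the single element $\oo{2n+2}{2n+1}{-1}$ generates $\ker\Psi_n$ as a two-sided ideal of $U$. No finite set generates $\ker\Psi_n$ as a left ideal or as a right ideal.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.5]{PT25}}]\label{main generic}
Fix $n\geq1$ and $m\in\{2n+1,2n+2\}$. Each non-zero differentiator $\oo{m}{k}{s}$ generates $\ker\Psi_n$ as a two-sided ideal, and together the $\oo{m}{k}{s}$ generate it as a left ideal.
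\end{corollary}

For $n=1$, the generator was found by Conley and Martin \cite{CM07}, and the failure of one-sided finite generation goes back to Sierra and Walton \cite{SW16}. Conley and Goode \cite{CG25} later gave a general criterion for computing annihilators, and used it to reprove the result of \cite{CM07}.

The only proof we know for $n\geq2$ is that of \cite{PT25}, which verifies this criterion. It places the generator in the kernel by means of a step operator on $A_1\otimes\Ua(\W{0})$. It proves an injectivity statement using a change of coordinates and an auxiliary homomorphism. Finally, it counts weight multiplicities, using results of \cite{CG25} on the $\mathfrak{sl}_2$-decomposition and the submodules of the symmetric square of $\W{-1}$.

Our proof quotes only the PBW theorem. Let $I$ be the ideal generated by all the $\oo{2n+2}{k}{s}$, and call a PBW monomial \emph{standard} if at most one of its factors lies in $\W{n}$. The kernel is computed in four steps.
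\begin{enumerate}
\item A differentiator $\oo{m}{k}{s}$ corresponds to a polynomial divisible by $(x-y)^m$, whereas $\Psi_n$ sees at most $2n$ derivatives of this polynomial along $x=y$. So $I\subseteq\ker\Psi_n$.
\item Modulo $I$, the product $e_{d-j}e_j$ is a polynomial in $j$. By interpolation, the standard monomials span $U/I$.
\item The images of the standard monomials have distinct initial monomials. So $I=\ker\Psi_n$.
\item Taking commutators with $e_1$ and $e_2$ produces all the generators of $I$ from one of them.
\end{enumerate}

Little further work is needed to obtain the results of \cite{PT25} on the image $B_n=\Psi_n(U)$, so we include these too. The first has since been used in Pham's study of the ideals of $B_n$ \cite{Pha26}. In the last, degrees are defined by $\deg t=1$, $\deg\del=-1$ and $\deg v_j=j$.

\begin{theorem}[{\cite[Theorem 1.1]{PT25}}]\label{main image}
For $n\geq2$, the ideal $T_nv_{n-1}^2$ of $T_n$ lies in $B_n$. As an ideal of $B_n$ it is generated by $v_{n-1}^2$, but it is finitely generated on neither side.
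\end{theorem}

\begin{corollary}[{\cite[Corollary 1.2]{PT25}}]\label{main birational}
For $n\geq1$, the ring $B_n$ is neither left nor right Noetherian, has the same ring of fractions as $T_n$, and has GK-dimension $n+2$.
\end{corollary}

\begin{theorem}[{\cite[Theorem 1.3]{PT25}}]\label{main zero}
For $n\geq0$, the degree zero subring $(B_n)_0$ is a domain which is Noetherian on both sides.
\end{theorem}

Several of our ingredients have earlier sources. The plan of exhibiting a complement to the kernel is that of \cite{CG25}, and the standard monomials give the complement of \cite[\S4.1]{PT25}, up to lower order terms. Step 3 is the usual argument for subalgebra bases \cite{RS90}; for $n=1$, a similar comparison of symbols appears in \cite[Theorem 7.4]{CG25}. The view of differentiators as finite differences comes from \cite{BF16}. Encoding tensors of vector fields as polynomials is a familiar device, used recently in \cite{FKK26,Pet26}. Step 4 contains, in other coordinates, the step element calculation of \cite{CG25} and \cite[\S3.1]{PT25}. Further debts are noted where they occur.

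Section \ref{sec:prelim} sets up initial terms and the polynomial notation. Theorem \ref{main kernel} and Corollary \ref{main generic} are proved in Section \ref{sec:kernel}, and the results on $B_n$ in Section \ref{sec:image}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Orbit homomorphisms and initial terms}

Write $v_{-1}=\del\in T_n$ and $f^{[i]}=f^{(i)}/i!$, so that
\begin{equation}\label{eq:Psi}
\Psi_n(f\del)=\sum_{i=0}^{n}f^{[i]}v_{i-1}.
\end{equation}
That this defines a homomorphism is \cite[Theorem 5.7]{Pha25}, and it can be seen directly as follows. The diagonal action of $f\del$ on the plane, written in coordinates $t,\xi$ at the point $(t,t+\xi)$, is the vector field $f(t)\del_t+(f(t+\xi)-f(t))\del_\xi$. To obtain \eqref{eq:Psi}, apply the Lie homomorphism $g(t)\del_t\mapsto g\del$, $g(t)\xi^{j+1}\del_\xi\mapsto gv_j$, where $j\geq0$ and $v_j=0$ for $j\geq n$.

Filter $T_n$ by \emph{order}, giving $t$ order $0$ and $v_{-1},\dots,v_{n-1}$ order $1$. By the PBW theorem, $\gr T_n$ is the polynomial ring $\kk[t,\bar v_{-1},\dots,\bar v_{n-1}]$. In particular $T_n$ is a domain.

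\begin{definition}
The \emph{symbol} of a non-zero $a\in T_n$ is its part of highest order, regarded as an element of $\gr T_n$. The \emph{initial term} $\init(a)$ is the part of the symbol containing the lowest power of $t$.
\end{definition}

Since $\gr T_n$ is a domain, $\init(ab)=\init(a)\init(b)$. Putting $f=t^{i+1}$ in \eqref{eq:Psi} gives
\begin{equation}\label{eq:initial}
\init\Psi_n(e_i)=
\begin{cases}
\bar v_i & \text{if } i<n,\\
\binom{i+1}{n}\,t^{i-n+1}\,\bar v_{n-1} & \text{if } i\geq n.
\end{cases}
\end{equation}

\begin{lemma}\label{initial lemma}
Elements of $T_n$ whose initial terms are non-zero multiples of distinct monomials are linearly independent.
\end{lemma}
\begin{proof}
In a non-trivial linear relation, take the part of highest order, and then the lowest power of $t$ in it. The result is a non-trivial relation between distinct monomials, which is impossible.
\end{proof}

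\subsection{Differentiators as polynomials}

Define a linear map $\mu:\kk[x,y]\to U$ by $\mu(f(x)g(y))=(f\del)(g\del)$. By the binomial theorem,
\begin{equation}\label{eq:Omega}
\oo{m}{k}{s}=\mu\bigl((x-y)^m\,x^{k+1-m}\,y^{s+1}\bigr).
\end{equation}
Thus, for fixed $m$, the differentiators span $V_m=\mu\bigl((x-y)^m\kk[x,y]\bigr)$. Let $I_m$ be the two-sided ideal of $U$ generated by $V_m$.

\begin{lemma}\label{mu lemma}
Let $F\in\kk[x,y]$ and $h\in\kk[t]$.
\begin{enumerate}
\item[(a)] We have $[h\del,\mu(F)]=\mu(D_hF)$, where $D_h=h(x)\del_x+h(y)\del_y-h'(x)-h'(y)$.
\item[(b)] We have $I_m=UV_m=V_mU$.
\item[(c)] If $F$ is antisymmetric and divisible by $(x-y)^2$, then $\mu(F)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the Leibniz rule. As $x-y$ divides $h(x)-h(y)$, the operator $D_h$ preserves $(x-y)^m\kk[x,y]$. Hence $[\W{-1},V_m]\subseteq V_m$, which gives (b).

If $F=f(x)g(y)-g(x)f(y)$, then $\mu(F)=[f\del,g\del]=(\del_yF)(t,t)\,\del$. By linearity this formula holds for every antisymmetric $F$, and (c) follows. (Compare \cite[Lemma 2.1]{Pet26}.)
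\end{proof}

\section{The kernel of an orbit homomorphism}\label{sec:kernel}

In this section $n\geq1$. We first prove that $\ker\Psi_n=I_{2n+2}$. We then show that this ideal is principal, and that it is not finitely generated on either side.

\subsection{The image of a differentiator}

Put $c_1=v_0^2-v_0\in T_1$, and $c_n=v_{n-1}^2\in T_n$ for $n\geq2$.

\begin{lemma}\label{Taylor lemma}
For all $G\in\kk[x,y]$,
\[
\Psi_n\mu\bigl((x-y)^{2n}G\bigr)=(-1)^n\binom{2n}{n}G(t,t)\,c_n.
\]
In particular, $\Psi_n(V_{2n})=c_n\kk[t]$ and $\Psi_n(V_m)=0$ for $m>2n$.
\end{lemma}
\begin{proof}
For $F\in\kk[x,y]$, write $F(t+\xi,t+\eta)=\sum F_{i,j}(t)\xi^i\eta^j$. Then
\[
\Psi_n\mu(F)=\sum_{i,j=0}^nF_{i,j}\,v_{i-1}v_{j-1}+\sum_{j=0}^n(j+1)F_{0,j+1}\,v_{j-1}.
\]
Indeed, by linearity we may take $F=f(x)g(y)$, so that $F_{i,j}=f^{[i]}g^{[j]}$. The formula is then the product of two copies of \eqref{eq:Psi}, with the second sum coming from $[\del,g^{[j]}]=(j+1)g^{[j+1]}$.

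Now let $F=(x-y)^{2n}G$. Then $F_{i,j}=0$ if $i+j<2n$, and $F_{i,j}=(-1)^j\binom{2n}{j}G(t,t)$ if $i+j=2n$. So the first sum reduces to $F_{n,n}v_{n-1}^2$. The second sum vanishes if $n\geq2$, and equals $2G(t,t)v_0$ if $n=1$.
\end{proof}

\subsection{Standard monomials}

\begin{definition}
Call $e_i$ \emph{large} if $i\geq n$. A \emph{standard monomial} is a product $e_{i_1}\cdots e_{i_r}$, with $r\geq0$ and $i_1\leq\dots\leq i_r$, which has at most one large factor.
\end{definition}

\begin{lemma}\label{span lemma}
The standard monomials span $U/I_{2n+2}$.
\end{lemma}
\begin{proof}
Let $e_a,e_b$ be large, put $d=a+b$, and consider the sequence
\[
q(j)=e_{d-j}e_j+I_{2n+2},\qquad -1\leq j\leq d+1.
\]
Its $(2n+2)$th differences are the classes of the $\oo{2n+2}{d-s}{s}$, so they vanish. Hence $q$ is given by a polynomial in $j$ of degree at most $2n+1$, with coefficients in $U/I_{2n+2}$. By Lagrange interpolation, $q(b)$ is a linear combination of the values of $q$ at the $2n+2$ points
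\[
j=-1,\dots,n-1\qquad\text{and}\qquad j=d-n+1,\dots,d+1,
\]
which are distinct because $d\geq2n$. Thus, modulo $I_{2n+2}$, the product $e_ae_b$ is a combination of products $e_{d-j}e_j$ having at most one large factor.

Now consider any product of the $e_i$. We use induction, first on its length and then on its number of large factors. Reordering the factors introduces only shorter products, so we may assume that the indices are non-decreasing. If the product is not standard, its last two factors are large, and rewriting them as above lowers the number of large factors.
\end{proof}

\begin{lemma}\label{independence lemma}
The images under $\Psi_n$ of the standard monomials are linearly independent.
\end{lemma}
\begin{proof}
By \eqref{eq:initial}, the initial term of $\Psi_n(e_{i_1}\cdots e_{i_r})$ is a non-zero multiple of
\[
\bar v_{i_1}\cdots\bar v_{i_r}\qquad\text{or}\qquad t^{i_r-n+1}\,\bar v_{i_1}\cdots\bar v_{i_{r-1}}\bar v_{n-1},
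\]
according as there is no large factor or $e_{i_r}$ is large. The exponent of $t$ determines the large factor, if there is one, and the other exponents then determine the remaining factors. So these monomials are distinct, and Lemma \ref{initial lemma} applies.
\end{proof}

\begin{proposition}\label{kernel prop}
We have $\ker\Psi_n=I_{2n+2}$.
\end{proposition}
\begin{proof}
By Lemma \ref{Taylor lemma}, $\Psi_n$ factors through $U/I_{2n+2}$. By Lemmas \ref{span lemma} and \ref{independence lemma}, the induced map sends a spanning family to a linearly independent one, so it is injective.
\end{proof}

\subsection{One differentiator suffices}

Substitute $x=z+w$ and $y=z-w$. By Lemma \ref{mu lemma}(c), $\mu(w^lz^j)=0$ for odd $l\geq3$. Therefore
\begin{equation}\label{eq:even}
V_{2n+1}=V_{2n+2}=\kk\{\mu(w^lz^j)\mid l\geq2n+2\text{ even},\ j\geq0\}.
\end{equation}
In these coordinates $D_1=\del_z$, and
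\[
D_{t^2}=(z^2+w^2)\del_z+2zw\,\del_w-4z,\qquad
D_{t^3}=(z^3+3zw^2)\del_z+(3z^2w+w^3)\del_w-6(z^2+w^2).
\]

\begin{proposition}\label{principal prop}
The ideal $I_{2n+2}$ is generated by $\oo{2n+2}{2n+1}{-1}$.
\end{proposition}
\begin{proof}
Let $N\subseteq\kk[z,w]$ be the preimage under $\mu$ of the ideal generated by this element. It contains $w^{2n+2}$ by \eqref{eq:Omega}, and is stable under every $D_h$ by Lemma \ref{mu lemma}(a). We have
\begin{align}
D_{t^2}(w^lz^j)&=(2l+j-4)\,w^lz^{j+1}+j\,w^{l+2}z^{j-1},\label{eq:D2}\\
D_{t^3}(w^l)&=(3l-6)\,w^lz^2+(l-6)\,w^{l+2}.\notag
\end{align}
Suppose that $w^l\in N$, with $l\geq4$. Then $w^lz\in N$ by \eqref{eq:D2}, so $N$ contains
\[
(2l-3)D_{t^3}(w^l)-(3l-6)D_{t^2}(w^lz)=2(l^2-9l+12)\,w^{l+2}.
\]
The quadratic has discriminant $33$, so has no integer root, and thus $w^{l+2}\in N$. It follows that $w^l\in N$ for all even $l\geq2n+2$. Since $2l+j-4>0$, equation \eqref{eq:D2} and induction on $j$ give $w^lz^j\in N$ for all such $l$ and all $j\geq0$. Now apply \eqref{eq:even}.
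\end{proof}

\subsection{One-sided generation}

Let $L_n=\Psi_n(I_{2n})$, which is a two-sided ideal of $B_n$. By Lemmas \ref{mu lemma}(b) and \ref{Taylor lemma},
\begin{equation}\label{eq:L}
L_n=c_n\kk[t]B_n=B_n\kk[t]c_n.
\end{equation}
The right-hand case of the next lemma follows the idea of \cite[\S3.2]{PT25}.

\begin{lemma}\label{nonfg lemma}
The ideal $L_n$ of $B_n$ is not finitely generated on either side.
\end{lemma}
\begin{proof}
Let $T_n$ act on $\kk[t]$, with $A_1$ acting as usual and $\g_n$ acting by zero. Vector fields annihilate $1$, so $B_n\cdot1=\kk$. Hence $M\cdot1$ is finite-dimensional for every finitely generated right $B_n$-submodule $M$ of $T_n$. But $(\kk[t]B_n)\cdot1=\kk[t]$, and $L_n\cong\kk[t]B_n$ as right modules, by \eqref{eq:L} and because $T_n$ is a domain. So $L_n$ is not a finitely generated right ideal.

The anti-automorphism of $U$ given by $f\del\mapsto-f\del$ sends $\mu(F(x,y))$ to $\mu(F(y,x))$, so it preserves every $I_m$. By Proposition \ref{kernel prop} it induces an anti-automorphism of $B_n$ preserving $L_n$. This gives the statement on the left.
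\end{proof}

\begin{proof}[Proof of Theorem \ref{main kernel}]
The first assertion is the combination of Propositions \ref{kernel prop} and \ref{principal prop}. For the second, $\Psi_{n+1}$ maps $\ker\Psi_n=I_{2n+2}$ onto $L_{n+1}$, and Lemma \ref{nonfg lemma} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main generic}]
By \eqref{eq:even}, Lemma \ref{mu lemma}(b) and Proposition \ref{kernel prop}, we have $\ker\Psi_n=UV_m$. This is the claim about left ideals.

Let $\Omega=\oo{m}{k}{s}$ be non-zero. By \eqref{eq:Omega}, it is a multiple of $\mu(F)$, where $F=w^m(z+w)^a(z-w)^b$ for some $a,b\geq0$. The part $F^+$ of $F$ which is even in $w$ is homogeneous and divisible by $w^{2n+2}$, and $\mu(F^+)=\mu(F)$. The coefficient of $w^{2n+2}$ in $F^+$ is $z^{a+b}$ if $m=2n+2$, and $(a-b)z^{a+b-1}$ if $m=2n+1$. In the latter case $a\neq b$, for otherwise $F^+=0$.

In both cases, therefore, a suitable power of $D_1=\del_z$ sends $F^+$ to a non-zero multiple of $w^{2n+2}$. So the ideal $(\Omega)\subseteq\ker\Psi_n$ contains $\oo{2n+2}{2n+1}{-1}$, and equals $\ker\Psi_n$ by Theorem \ref{main kernel}.
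\end{proof}

\section{The image of an orbit homomorphism}\label{sec:image}

We now prove Theorem \ref{main image}, Corollary \ref{main birational} and Theorem \ref{main zero}. Here we use two standard facts from \cite[1.6.9, 2.1.15]{MR01}. An $\mathbb N$-filtered ring is Noetherian if its associated graded ring is, and a Noetherian domain has a division ring of fractions.

\subsection{Birationality}

The following argument is as in \cite[\S3.2]{PT25}.

\begin{lemma}\label{L lemma}
For $n\geq1$, we have $L_n=c_nT_n=T_nc_n$.
\end{lemma}
\begin{proof}
Since $[\Psi_n(f\del),g]=fg'$ for $g\in\kk[t]$, the subalgebra generated by $B_n$ and $t$ is $\kk[t]B_n=B_n\kk[t]$. For $j<n$ we have $\Psi_n(e_j)\in v_j+\sum_{i<j}\kk[t]v_i$. By induction the subalgebra contains every $v_j$, so it is $T_n$. Now use \eqref{eq:L}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main image}]
By Lemma \ref{L lemma}, $T_nv_{n-1}^2=L_n\subseteq B_n$. Proposition \ref{principal prop}, applied with $n-1$ in place of $n$, shows that $L_n$ is generated by $\Psi_n(\oo{2n}{2n-1}{-1})$. This is a non-zero multiple of $v_{n-1}^2$ by Lemma \ref{Taylor lemma}. The last claim is Lemma \ref{nonfg lemma}.
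\end{proof}

\begin{proof}[Proof of Corollary \ref{main birational}]
Lemma \ref{nonfg lemma} shows that $B_n$ is Noetherian on neither side. For $a,b\in T_n$ with $b\neq0$, we have $ab^{-1}=(ac_n)(bc_n)^{-1}$ and $b^{-1}a=(c_nb)^{-1}(c_na)$. So, by Lemma \ref{L lemma}, the division ring of fractions of $T_n$ is also that of $B_n$.

By \eqref{eq:initial} and Lemma \ref{initial lemma}, the ordered monomials in the $n+2$ elements $\Psi_n(e_{-1}),\dots,\Psi_n(e_n)$ are linearly independent. Hence $n+2\leq\GKdim B_n\leq\GKdim T_n=n+2$.
\end{proof}

\subsection{The degree zero subring}

As in \cite[\S3.3]{PT25}, we show that $(\gr T_n)_0$ is a finitely generated module over $\gr(B_n)_0$. A single explicit equation replaces the induction used there.

\begin{proof}[Proof of Theorem \ref{main zero}]
Put $p=t\bar v_{-1}$, and $u_j=\bar v_{-1}^{\,j}\bar v_j$ for $0\leq j<n$. Every monomial of degree zero in $\gr T_n$ is a product of these elements, so $(\gr T_n)_0=\kk[p,u_0,\dots,u_{n-1}]$.

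For $0\leq i\leq n$, let $b_i$ be the symbol of $\Psi_n(e_{-1}^ie_i)\in(B_n)_0$, and let $R=\kk[b_0,\dots,b_n]$. Set $b_{-1}=u_{-1}=1$ and $u_n=0$. By \eqref{eq:Psi} and binomial inversion,
\[
b_i=\sum_{j=-1}^{i}\binom{i+1}{j+1}p^{i-j}u_j,\qquad
u_j=\sum_{i=-1}^{j}\binom{j+1}{i+1}(-p)^{j-i}b_i,
\]
where the free index runs from $-1$ to $n$. For $j<n$, the second formula shows that $(\gr T_n)_0=R[p]$. For $j=n$, it is a monic equation for $-p$ over $R$. So $(\gr T_n)_0$ is a finitely generated module over the Noetherian ring $R$.

Give $(B_n)_0$ the filtration induced from $T_n$. Then $R\subseteq\gr(B_n)_0\subseteq(\gr T_n)_0$, so $\gr(B_n)_0$ is Noetherian. Hence $(B_n)_0$ is left and right Noetherian, and it is a domain because $T_n$ is.
\end{proof}

\end{document}
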